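# Cells and diagrams for fully commutative elements in arbitrary Coxeter groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fan and Green described the monomial basis of the affine Temperley–Lieb algebra by diagrams on a cylinder and determined its cells. We extend their description to every Coxeter graph. We prove that their combinatorial $a$-function equals Lusztig's $\mathbf a$-function on the fully commutative elements of every Coxeter group. We classify the Kazhdan–Lusztig left cells containing such an element and find their distinguished involutions. We also give a faithful diagram description of each layer of the generalized Temperley–Lieb algebra, and classify the monomial cells for every simply laced graph.

## 1. Introduction

Let $(W,S)$ be a Coxeter system with $S$ finite and Coxeter graph $\Gamma$. Generators $s,t$ are *adjacent* if $3\le m(s,t)\le\infty$. Let $W_c$ be the set of fully commutative elements, and let $\mathcal L(w),\mathcal R(w)$ be the descent sets of $w$. If $w=xyz$ with lengths adding, then $y$ is a *factor* of $w$. It is a *suffix* if $z=1$.

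For an independent set $T$ of $\Gamma$, let $\iota_T$ be the product of its elements. The *width* $n(w)$ of $w\in W_c$ is the largest $|T|$ such that $\iota_T$ is a factor of $w$. This is the function called $a$ in [FG].

Put $\mathcal A=\mathbb Z[v,v^{-1}]$ and $\delta=v+v^{-1}$. The generalized Temperley–Lieb algebra $TL$ has generators $E_s$ and an $\mathcal A$-basis of monomials $E_w$, $w\in W_c$ [Gra].

### Previous results

For $\Gamma$ of type $\widehat A$, Fan and Green [FG] proved the following.

- The diagram representation is faithful (Theorem 4.5.2). Thus a monomial is determined by a top pattern, a bottom pattern, and a winding number or a number of loops.
- The two-sided monomial cells correspond to the non-cancellable elements, up to a sliding relation (Theorem 3.3.1).
- The one-sided cells are described by involutions $x\iota_Tx^{-1}$ and by the two patterns (Theorem 3.5.1, Proposition 4.5.3).

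Faithful calculi have since been constructed type by type, for example in types $B,D$ [Gr1], $\widehat C$ [Er] and $\widehat B,\widehat D$ [BFS, BCS]. Fan [Fa] treated monomial cells in the finite-dimensional case. Graham and Lehrer [GL] classified the simple modules in type $\widehat A$.

For Kazhdan–Lusztig cells, Shi [Sh1] proved $\mathbf a(w)=n(w)$ in Weyl and affine Weyl groups, and Green and Xu [GX1] proved it in star reducible groups. Shi [Sh1, Sh2] described the left cells meeting $W_c$ in finite and affine groups and proved that they are left connected, as Lusztig conjectured for all left cells. Green and Xu [GX2] determined the cells of $\mathbf a$-value 2 in groups having finitely many elements of that value.

These results concern groups on explicit lists. To my knowledge, the theorems below are new for general $\Gamma$.

### New results

Let $w\in W_c$ have width $k$. Its heap, recalled in §2, is a poset whose largest antichains have $k$ elements. We call these *$k$-antichains*. We say that $w$ is

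- a *head* if $|\mathcal R(w)|=k$ and its heap has only one $k$-antichain;
- a *tail* if $w^{-1}$ is a head;
- a *bridge*, from $\mathcal L(w)$ to $\mathcal R(w)$, if both sets have size $k$;
- an *atom* if it is a bridge with exactly two $k$-antichains.

Define *gluing* by $(x\iota_T)\circ(\iota_Ty)=x\iota_Ty$. Let $G_k$ be the quiver whose vertices are the independent $k$-sets and whose arrows are the atoms of width $k$.

**Theorem A.** The map $(\eta,c,\tau)\mapsto\eta\circ c\circ\tau$ is a bijection from the triples (head, bridge, tail) of width $k$ with $\mathcal R(\eta)=\mathcal L(c)$ and $\mathcal R(c)=\mathcal L(\tau)$ onto $\{w\in W_c:n(w)=k\}$.

Write $\eta(w),c(w),\tau(w)$ for the three coordinates. They play the roles of the top pattern, the winding or loop data, and the bottom pattern. A triple decomposition for $\mathbf a$-value 2 appears in [GX2].

The main theorem is the following. Here $\sim_L,\sim_R,\sim_{LR}$ are the Kazhdan–Lusztig relations.

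**Theorem B.** Let $(W,S)$ be arbitrary and let $w,w'\in W_c$.

1. We have $\mathbf a(w)=n(w)$. Moreover $w\sim_{LR}\iota_T$ whenever $\iota_T$ is a factor of $w$ with $|T|=n(w)$.
2. We have $w\sim_Lw'$ if and only if $\tau(w)=\tau(w')$, and $w\sim_Rw'$ if and only if $\eta(w)=\eta(w')$.
3. The distinguished involution in the left cell of $w$ is $\tau(w)^{-1}\circ\tau(w)$.
4. Write $\tau(w)=\iota_Tu$ with $T=\mathcal L(\tau(w))$. The left cell of $w$ in $W$ is $\{xu:x\sim_L\iota_T\}$, and these products are reduced. Hence $\tau(w)$ is a suffix of every element of the cell, and the cell is left connected.
5. If $k$ is smaller than every edge label of $\Gamma$, then the two-sided cells of $\mathbf a$-value $k$ lie in $W_c$ and correspond bijectively to the connected components of $G_k$.

In particular, this determines all cells of $\mathbf a$-value 2 in every Coxeter group.

A path in $G_k$ may be drawn as $k$ strands in $\Gamma\times[0,1]$, with one box for each atom. The simplest atoms are the *slides* $\iota_Ust$ from $U\cup\{s\}$ to $U\cup\{t\}$, where $s,t$ are adjacent. A slide moves one strand along an edge.

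Let $B_k$ be the path algebra $\mathcal AG_k$, with paths composed from left to right, modulo two families of relations.

**(I)** Suppose $x,y$ are atoms with disjoint, mutually nonadjacent supports and $n(x)+n(y)=k$. Then the following paths of length two are equal:
$$(x\iota_{\mathcal L(y)})\,(\iota_{\mathcal R(x)}y)=(\iota_{\mathcal L(x)}y)\,(x\iota_{\mathcal R(y)}).$$

**(II)** Let $\sigma_j$ be the path of $j$ slides $U\cup\{s\}\to U\cup\{t\}\to U\cup\{s\}\to\cdots$. If $m=m(s,t)<\infty$, then
$$\sum_{0\le j\le (m-1)/2}(-1)^j\binom{m-1-j}{j}\sigma_{m-1-2j}=0 .$$

For $m=3$, relation (II) says that opposite slides are inverse. For a path $\pi$, let $E(\pi)\in TL$ be the monomial of the word obtained by gluing its atoms. The trivial path $1_T$ gives $E_{\iota_T}$.

**Theorem C.** Let $(W,S)$ be arbitrary.

1. (Faithfulness.) The map $E$ induces an injective linear map $B_k\to TL$. Its image is spanned by the $E_c$ with $c$ a bridge of width $k$.
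2. The span $I_k$ of $\{E_w:n(w)\ge k\}$ is an ideal, and
$$I_k/I_{k+1}\cong\bigoplus_{\eta,\tau}1_{\mathcal R(\eta)}B_k1_{\mathcal L(\tau)},$$
summed over heads and tails of width $k$. Write $[\eta,b,\tau]$ for the element $b$ of the summand $(\eta,\tau)$. There are elements $\langle\tau,\eta'\rangle\in B_k$ such that
$$[\eta,b,\tau]\,[\eta',b',\tau']=[\eta,\;b\langle\tau,\eta'\rangle b',\;\tau'].$$
3. Let $\mathcal A\to F$ be a homomorphism to a field in which $\delta\neq0$. The simple $F\otimes TL$-modules correspond bijectively to pairs consisting of an integer $k\ge 0$ and a simple $F\otimes B_k$-module.

Theorem D in §5 classifies the monomial cells of [FG] for every simply laced graph. The non-cancellable elements no longer parametrize them in general.

**Scope.** Theorem C describes multiplication one layer at a time, and does not give planar pictures for products that fall into a deeper layer. Theorem B does not decide in general which $\iota_T$ share a two-sided cell when that cell is not contained in $W_c$.

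## 2. Heaps and the proof of Theorem A

The *heap* of a word $s_1\cdots s_l$ is the labelled poset on its positions in which an earlier position lies below a later one if their labels are equal or adjacent, extended by transitivity. We use the following facts from [St].

- The linear extensions give the words in the commutation class. Every convex subset occurs consecutively in one of these words.
- Call a convex chain an *obstruction* if it is labelled $s,s$, or if it is labelled $s,t,s,\dots$ and has $m(s,t)$ elements, where $3\le m(s,t)<\infty$. A word is a reduced word for an element of $W_c$ if and only if its heap has no obstruction.
- For $w\in W_c$, the sets $\mathcal L(w)$ and $\mathcal R(w)$ label the minimal and the maximal elements of its heap.

In particular, $n(w)$ is the width of the heap of $w$.

Let $P$ be a finite poset of width $k$. By Dilworth's theorem [Di], it is a disjoint union of $k$ chains. Each $k$-antichain $A$ has one element $A_i$ on the $i$th chain.

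The chainwise maximum of two $k$-antichains $A,B$ is an antichain. Indeed, a relation $\max(A_i,B_i)<\max(A_j,B_j)$ would give $A_i<A_j$ or $B_i<B_j$. The same holds for minima. Thus the $k$-antichains form a distributive lattice, as Dilworth also observed.

The ideal $P_{\le A}$ and the filter $P_{\ge A}$ generated by $A$ are obtained by cutting each chain at $A_i$. For $A\le B$, put $P_{[A,B]}=P_{\ge A}\cap P_{\le B}$. Cutting along a maximal chain of the lattice shows that **every bridge is the gluing of a path in $G_k$**.

**Lemma 2.1.** Let $p_1<\dots<p_m$, $m\ge3$, be a convex chain with alternating labels in a heap. For $1<i<m$, the element $p_i$ is the only upper cover of $p_{i-1}$ and the only lower cover of $p_{i+1}$. An element incomparable with one such $p_i$ is incomparable with every $p_j$.

*Proof.* An upper cover $z$ of $p_{i-1}$ has label equal or adjacent to the common label of $p_{i-1}$ and $p_{i+1}$. So $z$ is comparable with $p_{i+1}$. Since $z$ is a cover, $z\ge p_{i+1}$ is impossible, and convexity gives $z=p_i$. The statement about lower covers is symmetric.

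Hence an element comparable with $p_{i\pm1}$ is comparable with $p_i$. Repeating this along the chain proves the last assertion. ∎

The same argument shows that in a convex chain $p_1<p_2$ with equal labels, $p_2$ is the only upper cover of $p_1$.

**Lemma 2.2.** Let $x,y\in W_c$ satisfy $\mathcal R(x)=T=\mathcal L(y)$. Let $P$ be the heap of the glued word $x\circ y$, and let $A$ be the antichain given by the shared factor $\iota_T$. Every obstruction in $P$ is an alternating chain $p_1<\dots<p_m$ with $p_i\in A$ for some $1<i<m$. In that case $(A\setminus\{p_i\})\cup\{p_j\}$ is an antichain of size $|T|$ for every $j$.

*Proof.* The ideal and the filter generated by $A$ are the heaps of $x$ and $y$. They cover $P$, and neither contains an obstruction. So an obstruction starts strictly below $A$ and ends strictly above $A$.

It cannot be labelled $s,s$, since $p_1<a\in A$ would force $p_2\le a$.

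For an alternating chain, let $i\ge2$ be least such that $p_i$ is not strictly below $A$. We have $p_m>a$ for some $a\in A$, so $p_{m-1}\ge a$ by Lemma 2.1. Thus $i<m$. Next, $p_{i-1}<a'$ for some $a'\in A$, so $p_i\le a'$. Therefore $p_i\in A$. The last assertion follows from Lemma 2.1. ∎

Gluing two heaps of width $k$ along a $k$-antichain gives a heap of width $k$, because their chain partitions concatenate.

*Proof of Theorem A.* Let $P$ be the heap of $w$, and let $A^-$ and $A^+$ be its least and greatest $k$-antichains. Then $P_{\le A^-}$, $P_{[A^-,A^+]}$ and $P_{\ge A^+}$ give a head, a bridge and a tail whose gluing is $w$.

Conversely, take a triple $(\eta,c,\tau)$. By Lemma 2.2, an obstruction in $\eta\circ c$ would give a second $k$-antichain in $\eta$, namely the one containing $p_{i-1}$. Similarly, an obstruction in $(\eta\circ c)\circ\tau$ would give a second $k$-antichain in $\tau$. So the glued word is reduced and fully commutative, of width $k$.

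Its least $k$-antichain lies in the ideal $\eta$, so it is the unique $k$-antichain of $\eta$. Its greatest $k$-antichain is likewise that of $\tau$. Hence the two constructions are inverse. ∎

Call $w\in W_c$ *left reducible* if $w=sw'$ is reduced and some $t\in\mathcal L(w')$ is adjacent to $s$. The following doubling construction goes back to [Fa] and [FG, §3.5].

**Lemma 2.3.** Write $w\in W_c$ as $\iota_Tu$ with $T=\mathcal L(w)$. If $w$ is not left reducible, then $w^{-1}\circ w=u^{-1}\iota_Tu$ is reduced and fully commutative.

*Proof.* By Lemmas 2.1 and 2.2, an obstruction would give a minimal element $p_i$ of the heap of $w$ that is the only lower cover of $p_{i+1}$. Then $w$ would be left reducible. ∎

## 3. Kazhdan–Lusztig cells: proof of Theorem B

### 3.1 Conventions and standard tools

We follow [Lu], writing $H_w$ for the standard basis of the Hecke algebra. Thus $H_s^2=1+\xi H_s$, where $\xi=v-v^{-1}$. The Kazhdan–Lusztig basis is $C_w=\sum_y p_{y,w}H_y$, with $p_{w,w}=1$ and $p_{y,w}\in v^{-1}\mathbb Z[v^{-1}]$ for $y\neq w$. Consequently
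$$H_w\in C_w+\sum_{y\ne w}v^{-1}\mathbb Z[v^{-1}]\,C_y. \tag{1}$$

Write $C_xC_y=\sum_zh_{x,y,z}C_z$, and put
$$\mathbf a(z)=\max_{x,y}\deg h_{x,y,z},\qquad \Delta(z)=-\deg p_{1,z}.$$
The distinguished involutions are the elements with $\mathbf a(z)=\Delta(z)$. We use these basic facts [Lu, Chapters 6 and 8].

- If $sy<y$, then $C_sC_y=\delta C_y$. Otherwise $C_sC_y=C_{sy}+\sum_{z<y,\ sz<z}\mu(z,y)C_z$ with $\mu(z,y)\in\mathbb Z$. Here $\mu(z,y)=1$ if $z<y$ and the lengths differ by one.
- If $h_{x,y,z}\ne0$, then $z\le_Ly$ and $z\le_Rx$.
- If $z\le_Rx$, then $\mathcal L(x)\subseteq\mathcal L(z)$, and symmetrically for $\le_L$.
- If $y$ is a suffix of $w$, then $w\le_Ly$.
- The linear anti-automorphism $\flat:H_w\mapsto H_{w^{-1}}$ sends $C_w$ to $C_{w^{-1}}$.

We also use the theorem of Elias and Williamson [EW]: *all $p_{y,w}$ and all $h_{x,y,z}$ have nonnegative coefficients.*

Let $(X,Y)_z$ be the coefficient of $C_z$ in $X^\flat Y$. The next lemma collects standard arguments of Lusztig and Springer; compare [Lu, Chapter 15].

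**Lemma 3.1.** There is a map $d:W\to W$ with the following properties.

(a) We have $\deg(C_x,C_y)_z\le\Delta(z)$. The coefficient of $v^{\Delta(z)}$ is $1$ if $x=y$ and $z=d(x)$, and is $0$ otherwise. The same holds for $(H_x,H_y)_z$. In particular $d(x)\le_Lx$, and the image of $d$ is the set of distinguished involutions.

(b) If $z'\le_Lz$ and $\deg h_{x,y,z}\ge j$, then $\deg h_{x',y,z'}\ge j$ for some $x'$. Hence $z'\le_{LR}z$ implies $\mathbf a(z')\ge\mathbf a(z)$.

(c) If $d(x)\le_Ld(y)$ and $\Delta(d(x))=\Delta(d(y))$, then $d(x)=d(y)$.

(d) If $w=sw'$ is reduced and $\mathcal L(w')\not\subseteq\mathcal L(w)$, then $d(w)=d(w')$.

*Proof.* (a) The coefficient of $H_1$ in $H_x^\flat H_y$ is $1$ if $x=y$ and $0$ otherwise. So $\sum_z(C_x,C_y)_z\,p_{1,z}$ lies in $\mathbb Z[v^{-1}]$, and its constant term is $1$ if $x=y$ and $0$ otherwise. Positivity excludes cancellation. This defines $d$ and proves the claim for the $C$-basis. Equation (1) transfers it to the $H$-basis.

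(b) We may assume that $z'\ne z$ and $h_{s,z,z'}\ne0$ for some $s\in S$. Then $sz>z$, and hence $sx>x$. So $C_sC_x=\sum m_{x'}C_{x'}$ with integers $m_{x'}$, and
$$\sum_{x'}m_{x'}h_{x',y,z'}=\sum_r h_{x,y,r}h_{s,r,z'}.$$
By positivity the right side has degree at least $j$. The assertion about $\mathbf a$ follows, using $\flat$ for $\le_R$.

(c) Apply (b) to $h_{y^{-1},y,d(y)}$. This gives $x'$ with $\deg h_{x',y,d(x)}\ge\Delta(d(x))$. By (a), $d(x)=d(y)$.

(d) Choose $t\in\mathcal L(w')\setminus\mathcal L(w)$. Both $C_sC_{w'}$ and $C_tC_w$ are integer combinations of basis elements. The first contains $C_w$ with coefficient $1$, and the second contains $C_{w'}$ with coefficient $1$. For every $z$,
$$(C_sC_{w'},C_w)_z=\delta\,(C_{w'},C_w)_z=(C_{w'},C_tC_w)_z .$$
Comparing the coefficients of $v^{\Delta(z)}$ in the outer terms shows that $z=d(w)$ if and only if $z=d(w')$. ∎

Since $C_{\iota_T}^2=\delta^{|T|}C_{\iota_T}$, we have $\mathbf a(\iota_T)\ge|T|$. Lemma 3.1 therefore gives
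$$n(w)\le\mathbf a(w)\le\mathbf a(d(w))=\Delta(d(w))\qquad(w\in W_c). \tag{2}$$

### 3.2 The key step

**Proposition 3.2.** Let $w\in W_c$ have width $k$. Then $\Delta(d(w))=k$. Moreover $d(w)=z^{-1}\circ z\in W_c$ for some suffix $z$ of $w$ with $|\mathcal L(z)|=k$.

*Proof.* We use induction on $\ell(w)$.

Suppose first that $d(w)=d(w')$ for a proper suffix $w'$. By (2) and induction,
$$k\le\Delta(d(w'))=n(w')\le k.$$
So the assertion for $w'$ gives the assertion for $w$.

Now suppose that there is no such suffix. Then $w$ is not left reducible. Indeed, a generator adjacent to an element of $\mathcal L(w)$ is not in $\mathcal L(w)$, so Lemma 3.1(d) would apply.

Write $w=\iota_Tu$ with $T=\mathcal L(w)$. By Lemma 2.3, $D=u^{-1}\iota_Tu$ is reduced and fully commutative. Since $\xi H_s=H_s^2-1$ and the elements of $T$ commute,
$$\xi^{|T|}H_D=H_{u^{-1}}\prod_{s\in T}(H_s^2-1)\,H_u=\sum_{J\subseteq T}(-1)^{|T\setminus J|}\,H_{\iota_Ju}^{\flat}H_{\iota_Ju}. \tag{3}$$

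Put $e=d(w)$, and take the coefficient of $v^{\Delta(e)}C_e$ in (3). For $J\neq T$, the element $\iota_Ju$ is a proper suffix of $w$, so its term contributes $0$ by Lemma 3.1(a). The term $J=T$ contributes $1$.

By (1), the coefficient of $C_e$ on the left has degree at most $|T|$, with strict inequality unless $e=D$. Hence $\Delta(e)\le|T|$, with strict inequality unless $e=D$. But $|T|\le k\le\Delta(e)$ by (2). So $|T|=k=\Delta(e)$ and $e=D$. ∎

Together with (2), this proves $\mathbf a(w)=n(w)$.

### 3.3 Parts 1, 2 and 3

We first show that $w\sim_Ld(w)$ for $w\in W_c$. Put $e=d(w)$ and $k=n(w)$.

By Proposition 3.2, $e$ is a fully commutative involution with $\mathbf a(e)=\Delta(e)=k$. Applying the proposition to $e$ gives $\Delta(d(e))=n(e)=\mathbf a(e)=k$. Since $d(e)\le_Le$, Lemma 3.1(c) gives $d(e)=e$. Thus $\deg h_{e,e,e}=k$.

By positivity, the coefficient of $C_e$ in $(C_{w^{-1}}C_w)C_e$ has degree at least $2k$. By associativity it equals
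$$\sum_y h_{w,e,y}\,(C_w,C_y)_e .$$
In a nonzero term we have $e\le_Ly$, so $\mathbf a(y)\le k$, and both factors have degree at most $k$. Hence both have degree $k$ for some $y$. Lemma 3.1(a) forces $y=w$. So $h_{w,e,w}\ne0$, which gives $w\le_Le$ and therefore $w\sim_Le$.

Lemma 3.1(c) now yields, for $x,y\in W_c$,
$$x\le_Ly\ \text{ and }\ n(x)=n(y)\quad\Longrightarrow\quad d(x)=d(y)\ \text{ and }\ x\sim_Ly. \tag{4}$$
Taking inverses gives the corresponding statement for right cells.

If $w=x\iota_Ty$ is reduced and $|T|=n(w)$, then (4) gives $w\sim_L\iota_Ty\sim_R\iota_T$. This completes part 1.

The tail $\tau=\tau(w)$ is a suffix of $w$ of the same width, so $w\sim_L\tau$ and $d(w)=d(\tau)$. Since $\tau$ has only one $k$-antichain, its only suffix with $k$ left descents is $\tau$ itself. Proposition 3.2 therefore gives $d(w)=\tau^{-1}\circ\tau$. By Lemma 3.1(a)–(c), a left cell contains at most one distinguished involution. This proves part 3.

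By Theorem A, the tail of $\tau^{-1}\circ\tau$ is $\tau$. So the left cell of $w$ determines $\tau(w)$, and the converse holds because $w\sim_L\tau(w)$. Taking inverses completes part 2.

### 3.4 Part 4

This is the only part that needs a further input. Chen and Hu [CH] proved that every Coxeter group of finite rank is bounded in Lusztig's sense. Hence properties P1–P15 hold [Lu, Chapter 15]. We use only P8:
$$\deg h_{x,y,z}=\mathbf a(z)\quad\Longrightarrow\quad x\sim_Ly^{-1}\ \text{ and }\ y\sim_Lz. \tag{5}$$

**Claim.** Let $\tau=\iota_Tu$ be a tail of width $k=|T|$, and let $x\sim_L\iota_T$. Then $xu$ is reduced and $xu\sim_L\tau$. Moreover $xu$ is the unique $z$ with $\mathbf a(z)=k=\deg h_{x,\tau,z}$.

We use induction on $\ell(u)$. Reducedness is trivial if $u=1$. Otherwise write $u=u's$, reduced. Then $\iota_Tu'$ is a tail, so by induction $xu'$ is reduced and $xu'\sim_L\iota_Tu'$. Hence $\mathcal R(xu')=\mathcal R(\iota_Tu')$. This set does not contain $s$, so $xu$ is reduced.

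Since $\mathcal R(x)=T$, we can write $x=x'\iota_T$, reduced. As in (3),
$$\xi^kH_{xu}=\sum_{J\subseteq T}(-1)^{|T\setminus J|}H_{x'\iota_J}H_{\iota_Ju}.$$
Let $\mathbf a(z)=k$, and take the coefficient of $v^kC_z$. On the left it is $1$ if $z=xu$ and $0$ otherwise.

On the right, (1) allows us to replace each $H$ by the corresponding $C$. For $J\ne T$, the element $\iota_Ju$ has width less than $k$, so $\mathbf a(\iota_Ju)<k$. By (5), its term contributes $0$. Therefore $\deg h_{x,\tau,z}=k$ if and only if $z=xu$.

It remains to show that such a $z$ exists. We have $d(\tau^{-1})=\iota_T$ by part 3, and $C_xC_{\iota_T}=\delta^kC_x$. So the coefficient of $C_x$ in $C_x(C_\tau C_{\tau^{-1}})$ has degree at least $2k$. It equals $\sum_zh_{x,\tau,z}h_{z,\tau^{-1},x}$. In a nonzero term we have $z\sim_Rx$, so $\mathbf a(z)=\mathbf a(x)=k$. Hence $\deg h_{x,\tau,z}=k$ for one such $z$. This $z$ is $xu$, and (5) gives $xu\sim_L\tau$. The claim is proved.

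Conversely, let $z\sim_L\tau$. Lemma 3.1(b), applied to $h_{\iota_T,\tau,\tau}=\delta^k$, gives $x$ with $\deg h_{x,\tau,z}=k=\mathbf a(z)$. By (5) and part 2, $x\sim_L\tau^{-1}\sim_L\iota_T$. The claim gives $z=xu$, so $\tau$ is a suffix of $z$.

Deleting generators from the left of $z$ leads to $\tau$ through elements $z'$ with $z\le_Lz'\le_L\tau$. These all lie in the cell, so the cell is left connected.

### 3.5 Part 5

An element outside $W_c$ has as a factor the longest element $w_0$ of some $\langle s,t\rangle$ with $3\le m(s,t)<\infty$. Its $\mathbf a$-value is at least $\deg h_{w_0,w_0,w_0}=m(s,t)>k$. So the elements of $\mathbf a$-value $k$ are exactly the elements of $W_c$ of width $k$.

For such a $w$, the bridge $c(w)$ is the gluing of a path. Its two ends therefore lie in one component $\kappa(w)$ of $G_k$. This component is determined by either $\eta(w)$ or $\tau(w)$, and every component occurs. Part 1, applied to $w$ and to atoms, shows that each fibre of $\kappa$ lies in one two-sided cell.

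Conversely, two elements of a two-sided cell are joined by steps $\le_L$ and $\le_R$ inside that cell. By (4) and part 2, each step preserves the tail or the head. So $\kappa$ is constant on the cell. This completes the proof of Theorem B. ∎

## 4. The diagram calculus: proof of Theorem C

In $TL$ we have $E_s^2=\delta E_s$, and nonadjacent generators commute. For $3\le m=m(s,t)<\infty$ we also have [Gra, Gr2]
$$\sum_{0\le j\le(m-1)/2}(-1)^j\binom{m-1-j}{j}\underbrace{E_sE_tE_s\cdots}_{m-2j}=0. \tag{6}$$

**Lemma 4.1.** The monomial of any word with heap $P$ is a linear combination of basis elements $E_w$ such that $n(w)$ is at least the width of $P$, and $\mathcal L(w)$ and $\mathcal R(w)$ contain the labels of the minimal and the maximal elements of $P$ respectively.

*Proof.* If $P$ has an obstruction, make it consecutive and apply $E_s^2=\delta E_s$ or (6). The resulting words arise by contracting factors $ss$ or $sts$, with $s,t$ adjacent, to $s$. By induction it suffices to examine one contraction.

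Let $\phi:P\to P'$ be the surjection collapsing the factor to one element. Its fibres are chains. Also $\phi(z)<\phi(z')$ implies $z<z'$, because a sequence of generating relations in $P'$ lifts by entering the factor at its first $s$ and leaving at its last $s$. So $\phi$ maps antichains injectively to antichains. It also maps minimal and maximal elements to minimal and maximal elements with the same labels. ∎

**Lemma 4.2.** Let $P$ be the glued heap of a path $\pi$ in $G_k$. Every maximal chain in the lattice of $k$-antichains of $P$ cuts $P$ into atoms. The resulting path equals $\pi$ modulo (I).

*Proof.* The gluing antichains of $\pi$ form a maximal chain. In a finite distributive lattice, any two maximal chains are connected by changing one element at a time. So consider a change from $A<B<D$ to $A<C<D$, where $P_{[A,B]}$ and $P_{[B,D]}$ are atoms.

We have $B\wedge C=A$ and $B\vee C=D$. Thus $\{B_i,C_i\}=\{A_i,D_i\}$ on each chain of a Dilworth partition. Let $X$ be the part of $P_{[A,D]}$ on the chains with $B_i\ne A_i$, and let $Y$ be the rest.

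Take $x\in X$ on chain $i$ and $y\in Y$ on chain $j$. If $x<y$, then $C_i=A_i<D_j=C_j$. If $y<x$, then $B_j=A_j<D_i=B_i$. Both are impossible. So the labels of $X$ and $Y$ are distinct and mutually nonadjacent.

Now $P_{[A,B]}=X\sqcup\min Y$ and $P_{[B,D]}=\max X\sqcup Y$. Hence $X$ and $Y$ are atoms. The new pieces are the atoms $\min X\sqcup Y$ and $X\sqcup\max Y$, and the change is relation (I). ∎

*Proof of part 1.* The two sides of (I) have the same glued heap. Relation (II), inside any longer path, maps to (6) multiplied by monomials. So $E$ is well defined on $B_k$.

We show that every path $\pi$ is, in $B_k$, a combination of paths whose heaps have no obstruction. We use induction on the size of the glued heap.

If the heap of $\pi$ has an obstruction, take the shortest initial subpath $\pi'\alpha$ whose heap has one, where $\alpha$ is an atom. Apply Lemma 2.2 to the gluing of $\pi'$ and $\alpha$. It gives an alternating obstruction $p_1<\dots<p_m$ and a set $U$ such that every $U\cup\{p_j\}$ is a $k$-antichain.

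The piece between two consecutive antichains of this sequence is $U\cup\{p_j,p_{j+1}\}$, which is a slide. Extend the sequence to a maximal chain. By Lemma 4.2, $\pi$ is equal to a path containing $\sigma_{m-1}$. Relation (II) rewrites it as a combination of paths with smaller heaps, which completes the induction.

The heap of an obstruction-free path is that of a bridge, and every bridge arises in this way. By Lemma 4.2, the class of such a path in $B_k$ depends only on its bridge $c$. These classes span $B_k$, and their images $E_c$ are linearly independent. ∎

*Proof of part 2.* Adding letters at the ends of a word cannot reduce its width. So $I_k$ is an ideal by Lemma 4.1.

For a head $\eta=x\iota_T$, a tail $\tau=\iota_{T'}y$ with $|T|=|T'|=k$, and $b\in1_TB_k1_{T'}$, put
$$[\eta,b,\tau]=E_x\,E(b)\,E_y+I_{k+1}.$$
If $b$ is the class of a bridge $c$, this is the class of $E_{\eta\circ c\circ\tau}$. Theorem A and part 1 give the stated linear isomorphism.

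By Lemma 4.1, $E_\tau E_{\eta'}$ is, modulo $I_{k+1}$, a combination of bridges from $\mathcal L(\tau)$ to $\mathcal R(\eta')$. So it is congruent to $E(\langle\tau,\eta'\rangle)$ for a unique element $\langle\tau,\eta'\rangle$ of $1_{\mathcal L(\tau)}B_k1_{\mathcal R(\eta')}$.

For paths $b,b'$, write $E(b)=XE_{\iota_{\mathcal L(\tau)}}$ and $E(b')=E_{\iota_{\mathcal R(\eta')}}Y$, where $X$ and $Y$ are the remaining parts of their glued words. The middle of the product $[\eta,b,\tau][\eta',b',\tau']$ is
$$XE_\tau E_{\eta'}Y\equiv XE(\langle\tau,\eta'\rangle)Y=E(b\langle\tau,\eta'\rangle b').$$
This is the multiplication rule. ∎

*Proof of part 3.* Extend scalars to $F$. For a simple module $M$, let $k$ be largest with $I_kM\ne0$. Then $M$ is a module for $R=TL/I_{k+1}$.

The ideal $I_k$ is generated by the idempotents $e_T=\delta^{-k}E_{\iota_T}$ with $|T|=k$. Put $N=\bigoplus_TRe_T$. For an $R$-module $M$, we have $I_kM\neq0$ if and only if $\operatorname{Hom}_R(N,M)\ne0$.

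Since $N$ is finitely generated and projective, $\operatorname{Hom}_R(N,-)$ gives a bijection from the simple modules on which it is nonzero to the simple $\operatorname{End}_R(N)^{\rm op}$-modules. This is the usual idempotent truncation theorem, applied to $\operatorname{diag}(e_T)$ in a matrix ring over $R$.

The ring $\operatorname{End}_R(N)^{\rm op}$ consists of the matrices with entries in the spaces $e_TRe_{T'}$. By Lemma 4.1, $e_TRe_{T'}$ has as a basis the $E_c$ with $c$ a bridge from $T$ to $T'$. Finally, $E(\pi)E(\rho)=\delta^kE(\pi\rho)$ for composable paths. By part 1, $\delta^{-k}E$ identifies $F\otimes B_k$ with this matrix ring. ∎

## 5. Monomial cells for every simply laced graph

Assume now that every $m(s,t)$ is at most $3$. The rule $E_xE_y=\delta^jE_{x*y}$ defines a monoid structure $*$ on $W_c$.

As in [FG, §2.2], write $u\preceq_Lw$ if $u=x*w$ for some $x$, and $u\preceq_{LR}w$ if $u=x*w*y$ for some $x,y$. The resulting equivalence classes are the *monomial cells*. Right cells are obtained by taking inverses.

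Consider three kinds of move:

- **(L)** $w\to s*w$, when $s*w$ is shorter than $w$;
- **(R)** $w\to w*s$, when $w*s$ is shorter than $w$;
- **(S)** $w\to s*w*s$, when $s$ does not occur in $w$ and exactly one element of the heap of $w$ has label adjacent to $s$.

In (S), if $w=w_1tw_2$ with $t$ the adjacent letter, then $s*w*s=w_1*s*w_2$. So no move increases length. Let $\operatorname{Red}(w)$ be the finite set of elements reachable from $w$ by zero or more moves. Define $\operatorname{Red}_L(w)$ in the same way using only (L). Put
$$Q^*=\{w\in W_c:\operatorname{Red}(w)\text{ contains no proper factor of }w\}.$$

An element of a heap is *isolated* if it is incomparable with all the others. *Sliding* replaces the label of an isolated element by an adjacent generator, in such a way that the element remains isolated.

**Theorem D.** Let $\Gamma$ be any simply laced graph.

1. We have $u\preceq_{LR}w$ if and only if $u$ has a factor in $\operatorname{Red}(w)$. We have $u\preceq_Lw$ if and only if $u$ has a suffix in $\operatorname{Red}_L(w)$. In particular, both relations are decidable.
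2. Every monomial left cell has a unique shortest element, which is a suffix of all its elements.
3. The monomial two-sided cells correspond bijectively to the classes of $Q^*$ under sliding.
4. Every monomial cell is contained in a Kazhdan–Lusztig cell of the same kind.

*Proof.* 1. The conditions are clearly sufficient. For necessity, let $\mathbf x,\mathbf y$ be words. We show that $\mathbf x*w*\mathbf y$ has a factor in $\operatorname{Red}(w)$, by induction on the total length of $\mathbf x$ and $\mathbf y$, for all $w$ simultaneously.

If the word $\mathbf xw\mathbf y$ has no obstruction, then $w$ is a factor. Otherwise it contains two consecutive occurrences of some $s$ with at most one letter adjacent to $s$ between them. Deleting that letter, if present, together with either occurrence of $s$ does not change the product in the monoid. The two occurrences are not both in $w$.

If the adjacent letter is absent or lies outside $w$, make this deletion using an occurrence of $s$ outside $w$, and apply induction.

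If the adjacent letter lies in $w$, commute the one or two outside occurrences of $s$ until they are next to $w$. Absorbing them into $w$ is a move (L), (R) or (S), and induction applies again.

When $\mathbf y$ is empty, only (L) occurs, and the factor obtained is a suffix.

2. Let $z$ be shortest in its left cell, and let $u$ lie in that cell. By part 1, $u$ has a suffix $z'\in\operatorname{Red}_L(z)$. Since $u\preceq_Lz'\preceq_Lz$, the element $z'$ lies in the cell. Moves (L) strictly shorten, so $z'=z$.

3. Let $q$ be shortest in a two-sided cell, and let $u$ lie in that cell. The same argument shows that $u$ has a factor in $\operatorname{Red}(q)$ which is again shortest in the cell.

We first show that $Q^*$ is the set of shortest elements of cells. A proper factor of $w$ in $\operatorname{Red}(w)$ is a shorter element of the cell of $w$. Conversely, if $w$ is not shortest, it has a proper factor $q$ which is shortest in its cell. By part 1, $q$ has a factor in $\operatorname{Red}(w)$. That factor lies in the cell, so it is $q$ itself. Thus $w\notin Q^*$.

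If $q,q'$ are both shortest in one cell, then $q'\in\operatorname{Red}(q)$ and $q\in\operatorname{Red}(q')$. All the moves involved preserve length, so they are of type (S). Such a move replaces $w_1tw_2$ by the reduced word $w_1sw_2$, in which $s$ is isolated, and all other isolated elements stay isolated. If $t$ was isolated, the move is a sliding. Otherwise it increases the number of isolated elements. In a closed sequence of moves, every move is therefore a sliding.

Conversely, a sliding is a reversible move (S), so it preserves the cell and the length.

4. By Lemma 4.1, width is constant on monomial cells. For left cells, the assertion follows from part 2 and (4), and right cells are symmetric.

Every $w$ has a factor $q\in Q^*$ in its monomial two-sided cell. The widths agree, so $w\sim_{LR}q$ by Theorem B(1). If $tz$ and $sz$ differ by a sliding, both are factors of $stz\in W_c$, and all three have the same width. So $tz\sim_{LR}sz$. ∎

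### Comparison with the affine case

Let $Q$ be the set of non-cancellable elements of [FG]. These are the $w$ such that neither $w$ nor $w^{-1}$ is left reducible. We always have $Q^*\subseteq Q$, since cancelling a generator gives a shorter element of the same cell.

In type $\widehat A$, elements of $Q$ in the same cell have equal length [FG, 3.1.4 and 3.3.2]. So $Q^*=Q$ there, and Theorem D(3) becomes their Theorem 3.3.1.

In general $Q^*\neq Q$. Take the graph on $\{0,\dots,6\}$ with edges $01,02,03,04,25,35,46$. The element $w=12034056$ is fully commutative and non-cancellable. However,
$$6*w=12056,\qquad 5*12056=1056,\qquad 0*1056=056 .$$
Since $056$ is a suffix of $w$, these two elements of $Q$ lie in the same monomial left cell, although their lengths are $3$ and $8$.

Finally, every $\iota_T$ belongs to $Q^*$, because its length equals its width. So $\iota_T$ and $\iota_{T'}$ lie in the same monomial two-sided cell exactly when $T$ and $T'$ are related by sliding. With $\Gamma$ as part of the input, this is the sliding token problem, which is PSPACE-complete [HD]. A closed-form list like [FG, Proposition 3.1.4] should therefore not be expected for general graphs.
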